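\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\numberwithin{equation}{section}

\begin{document}

\title[Geography of almost quaternionic manifolds]{The Euler characteristic and signature of\\ almost quaternionic manifolds}
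\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, which pairs of integers occur as the Euler characteristic and the signature of a closed almost quaternionic manifold.
\end{abstract}

\maketitle

\section{Introduction}

Moroianu \cite{Moroianu} asked what an almost quaternionic structure implies for the topology of a closed manifold. For almost complex structures in dimension $4n$, a basic answer to the same question is Hirzebruch's congruence $\chi\equiv(-1)^n\sigma \pmod 4$ between Euler characteristic and signature \cite[p.~777]{Hirzebruch}. On the quaternionic side, Marchiafava--Romani \cite{MR} found restrictions on the Stiefel--Whitney classes, and \v Cadek--Van\v zura \cite{CV} treated dimension $8$. Recently Goertsches--Konstantis--Loiudice--Solomadin \cite{GKLS} showed, case by case, that among the compact rank one symmetric spaces only $\HH P^n$ and $\CC P^2$ are almost quaternionic.

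We find all restrictions on $\chi$ and $\sigma$, in all dimensions. An almost quaternionic manifold always carries the orientation induced by its structure.

\begin{theorem}\label{thm:main}
Let $n\geq 1$. Two integers $\chi$ and $\sigma$ are the Euler characteristic and the signature of a closed connected almost quaternionic manifold of dimension $4n$ if and only if the following conditions hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\chi\equiv\sigma \pmod 2$;
\item $2\chi$ is divisible by $\gcd(n+1,24)$;
\item if $n$ is even, then $\chi\equiv(n+1)\sigma \pmod 8$, and if $n=2$, then this congruence holds modulo $16$.
\end{enumerate}
For $n\geq2$ the manifold can be chosen to have any given finitely presented fundamental group.
\end{theorem}

For example, the Euler characteristic is even in dimensions $16k+12$, divisible by $3$ in dimensions $12k+8$, and divisible by $4$ in dimensions $32k+28$. In dimensions $8k$, a connected sum of $r$ almost quaternionic manifolds can be almost quaternionic, compatibly with the orientations, only if $r\equiv1\pmod 4$.

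The case $n=1$ is trivial, and for $n=2$ the necessity of the conditions follows from the known relations $w_2=0$ and $4p_2-p_1^2=8e$, see \cite{CV}. To our knowledge, both directions are new for $n\geq3$. Index theory on quaternion-K\"ahler manifolds goes back to Salamon \cite{Salamon82} and LeBrun--Salamon \cite{LS}; for integrality theorems without a holonomy assumption see B\"ar \cite{Baer} and Sp\'a\v cil \cite{Spacil}. The closest relative of (ii) is the divisibility $24\mid n\chi$, proved by Salamon \cite{Salamon96} for hyperk\"ahler manifolds and by Lin--Yamashita \cite{LY} for manifolds with an $\Sp(n)$-structure. That divisibility fails for almost quaternionic manifolds, as $\HH P^n$ shows.

We obtain (ii) by applying the next result to the twistor space. It concerns what we call formal contact manifolds (Section \ref{subsec:aqs}). These include all compact complex contact manifolds, K\"ahler or not.

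\begin{theorem}\label{thm:contact}
The Euler characteristic of a formal contact manifold of complex dimension $2n+1$ is divisible by $\gcd(n+1,24)$.
\end{theorem}

The hardest cases in \cite{GKLS} are the spaces $\CC P^{2^k-2}$, $k\geq 3$. They are now excluded simply because their Euler characteristic is odd. As a consequence, the obstructions found there depend only on the cohomology ring.

\begin{corollary}\label{cor:cross}
If a closed almost quaternionic manifold has the integral cohomology ring of a compact rank one symmetric space, then this space is $\HH P^n$ or $\CC P^2$.
\end{corollary}

In Section \ref{sec:index} we compute two indices on the twistor space, in the spirit of Libgober--Wood \cite{LW} and Salamon \cite{Salamon96}. This gives all the obstructions except for one factor $2$ when $8\mid n+1$. That factor is found in Section \ref{sec:elliptic}, where the Euler characteristic is written as a sum of eight characteristic numbers, one for each point of order three on an elliptic curve. Elliptic genera were applied to the divisibility of Euler characteristics before, through Jacobi forms, by Gritsenko \cite{Gritsenko} and in \cite{LY}. For the converse, Section \ref{sec:stable} reduces the problem to stable structures, and Section \ref{sec:examples} constructs enough of these from projectivized cotangent bundles with free involutions. Corollary \ref{cor:cross} is proved in Section \ref{sec:cross}.

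\section{Preliminaries}

\subsection{Almost quaternionic structures}\label{subsec:aqs}

All manifolds are smooth. If $Q$ is an oriented Euclidean vector bundle of rank $3$, then the inner and cross products make $\underline\RR\oplus Q$ a bundle of quaternion algebras. A bundle of left modules over it will be called a \emph{$Q$-module}, and its rank is counted over $\HH$; see \cite{CCV} for a systematic account. A $Q$-module of rank $n$ has structure group $\Sp(n)\Sp(1)$. The unit vectors of $Q$ act on its fibers as complex structures, and these define its orientation. An \emph{almost quaternionic structure} on a $4n$-manifold $M$ consists of a bundle $Q$ and a $Q$-module structure on $TM$.

The \emph{twistor space} $\pi\colon Z\to M$ is the bundle of unit vectors in $Q$. We give $D=\pi^*TM$ the complex structure $I$ at the point $I\in Z$. The vertical bundle $L$ has fiber $I^\perp\subset Q$, with the complex structure $J\mapsto IJ$. Thus $TZ\cong D\oplus L$ is a complex vector bundle. Since $L$ has degree $2$ on the fibers, for closed $M$ we have
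\begin{equation}\label{eq:fiber}
\int_Z c_1(L)\,\pi^*a=2\int_M a \quad (a\in H^{4n}(M;\QQ)),\qquad \chi(Z)=2\chi(M).
\end{equation}

By a \emph{formal contact manifold} we mean a closed almost complex manifold $Z$ of complex dimension $2n+1\geq3$ with a splitting $TZ=D\oplus L$, where $L$ is a line bundle, and a nondegenerate complex bilinear form $\omega\colon\Lambda^2D\to L$.

\begin{lemma}
The twistor space of a closed almost quaternionic manifold is a formal contact manifold.
\end{lemma}
\begin{proof}
Choose a metric $g$ on $M$ for which the points of $Z$ are orthogonal. Complete $I\in Z$ to an oriented orthonormal basis $I,J,K$ of the fiber of $Q$ and put
\[
\omega(v,w)=g(Jv,w)J+g(Kv,w)K.
\]
This form is independent of the choice of $J$, skew-symmetric and nondegenerate. It is complex bilinear because
\[
\omega(v,Iw)=-g(Kv,w)J+g(Jv,w)K=I\omega(v,w).\qedhere
\]
\end{proof}
The form $\omega$ corresponds to the isomorphism of \cite[Proposition 3.1]{GKLS}.

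\subsection{Characteristic classes}\label{subsec:classes}

Let $Z$ be a formal contact manifold and $\ell=c_1(L)$. Choosing successively lines $A_1\subset D$, $A_2\subset A_1^{\perp_\omega}/A_1$, and so on, we obtain an iterated projective bundle $F\to Z$ over which
\[
D\cong\bigoplus_{i=1}^n\bigl(A_i\oplus (A_i^*\otimes L)\bigr).
\]
The cohomology of $Z$ injects into that of $F$. Put $u_i=c_1(A_i)$ and $q_i=u_i(\ell-u_i)$, and let $d_k$ be the $k$th elementary symmetric function of $q_1,\dots,q_n$. Then
\begin{equation}\label{eq:chern}
c(D)=\prod_{i=1}^n(1+\ell+q_i)=\sum_{k=0}^n(1+\ell)^{n-k}d_k .
\end{equation}
By induction on $k$, this shows that $d_k\in H^{4k}(Z;\ZZ)$. For twistor spaces these are the pullbacks of the classes in \cite[Section 4]{CCV}. The Euler class of $Z$ is $\ell d_n$.

We call a power series in $\ell,u_1,\dots,u_n$ \emph{symmetric} if it is invariant under permutations of the $u_i$ and under each substitution $u_i\mapsto\ell-u_i$. Such a series is a power series in $\ell,d_1,\dots,d_n$, and so defines a cohomology class on $Z$.

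\section{Obstructions from the index theorem}\label{sec:index}

Let $Z$ be a formal contact manifold of complex dimension $2n+1$. In this section $\chi$ stands for $\chi(Z)/2$. Write $y=\ell/2$ and $x_i=u_i-y$, so that $D$ has the Chern roots $y\pm x_i$ and $q_i=y^2-x_i^2$. Put
\[
h=2\cosh y,\qquad t_i=2\cosh y-2\cosh x_i,
\]
and let $\tau_k$ be the $k$th elementary symmetric function of $t_1,\dots,t_n$. The quotient $q_i/t_i$ is a power series in $y^2$ and $q_i$, which begins with
\begin{equation}\label{eq:expansion}
\frac{q_i}{t_i}=1-\frac{2y^2-q_i}{12}+\cdots.
\end{equation}
For a polynomial $\varphi$ in $h$ and the $\tau_k$ we define
\[
\ind(\varphi)=\int_Z y\,\varphi\prod_{i=1}^n\frac{q_i}{t_i}.
\]

\begin{lemma}\label{lem:integral}
If $j+k\equiv n\pmod 2$, then $\ind(h^j\tau_k)$ is an integer.
\end{lemma}
\begin{proof}
Let $B_i=A_i+A_i^*L\in K(F)$. The identity
\[
\sum_r s^r\Lambda^rD=\prod_i(1+s^2L+sB_i)
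\]
shows inductively that the elementary symmetric functions of the $B_i$ come from $K(Z)$. We have $e^yh=\ch(1+L)$ and $e^yt_i=\ch(1+L-B_i)$. As $n+j+k$ is even, it follows that $e^{-ny}h^j\tau_k=\ch(W)$ for some $W\in K(Z)$.

The Todd class of $Z$ is $e^{ny}(y+y\coth y)\prod_i q_i/t_i$. By the index theorem \cite{AS},
\[
\int_Z\ch(W)\Td(Z)=\int_Z(y+y\coth y)\,h^j\tau_k\prod_i\frac{q_i}{t_i}
\]
is an integer. The term containing $y\coth y$ lies in degrees divisible by $4$. It does not contribute, because $Z$ has real dimension $4n+2$.
\end{proof}

In particular $\chi=\ind(\tau_n)$ is an integer. For the rest of the section let $n\geq2$, and put
\[
\alpha=\ind(h\tau_{n-1}),\qquad \beta=\ind\bigl((h^2-4)\tau_{n-2}\bigr),\qquad p=\int_Z y\,\ell^2d_{n-1}.
\]
By Lemma \ref{lem:integral}, $\alpha$ and $\beta$ are integers.

\begin{lemma}\label{lem:two}
We have $6\alpha=p+n\chi$ and $12\beta=(n-1)p$. In particular $p$ is an integer.
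\end{lemma}
\begin{proof}
By \eqref{eq:expansion}, the component of degree $4n$ of $h\tau_{n-1}\prod q_i/t_i$ is that of
\[
(2+y^2)\sum_i\Bigl(1-\frac{2y^2-q_i}{12}\Bigr)\prod_{k\neq i}q_k .
\]
This component is $\frac23y^2d_{n-1}+\frac n6d_n=\frac16(\ell^2d_{n-1}+nd_n)$. For $\beta$ we need the component of degree $4n$ of
\[
\Bigl(4y^2+\frac43y^4\Bigr)\sum_{i<j}\Bigl(1-\frac{y^2}3+\frac{q_i+q_j}{12}\Bigr)\prod_{k\neq i,j}q_k .
\]
Here the two multiples of $y^4d_{n-2}$ cancel, and $\frac{n-1}{12}\ell^2d_{n-1}$ remains.
\end{proof}

\begin{proposition}\label{prop:twelve}
The Euler characteristic $\chi(Z)$ is divisible by $\gcd(n+1,12)$.
\end{proposition}
\begin{proof}
We already know that $\chi(Z)=2\chi$ is even, which also covers $n=1$. Lemma \ref{lem:two} gives
\[
n(n-1)\chi=6(n-1)\alpha-12\beta .
\]
If $n\equiv2\pmod3$, this implies $3\mid\chi$. If $n\equiv3\pmod 4$, the right hand side is divisible by $4$ while $n(n-1)\equiv2\pmod4$, so $\chi$ is even.
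\end{proof}

\begin{proposition}\label{prop:signature}
Every closed almost quaternionic $4n$-manifold $M$ satisfies condition \textup{(iii)} of Theorem \ref{thm:main}.
\end{proposition}
\begin{proof}
Let $n$ be even and let $Z$ be the twistor space, so that $\chi=\chi(M)$. The signature $\sigma$ of $M$ is the integral of the class whose pullback to $Z$ is $\prod_v v\coth(v/2)$, where $v$ runs over the Chern roots of $D$. We have
\[
\coth\frac{y+x_i}2\,\coth\frac{y-x_i}2=\frac{2h-t_i}{t_i}.
\]
Together with \eqref{eq:fiber} this yields
\begin{equation}\label{eq:sigma}
\sigma=\sum_{k=0}^n(-2)^k\ind(h^k\tau_{n-k})=\chi-2\alpha+4\beta+16\ind(\tau_{n-2})+\cdots,
\end{equation}
where the omitted terms, those with $k\geq3$, are multiples of $8$ by Lemma \ref{lem:integral}. Hence Lemma \ref{lem:two} gives
\[
3\sigma\equiv(3-n)\chi+(n-2)p \pmod 8 .
\]
Since $n-1$ is odd, the equation $12\beta=(n-1)p$ forces $4\mid p$. Therefore $3\sigma\equiv(3-n)\chi\pmod 8$. We multiply by $3(n+1)$ and use
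\[
3(n+1)(3-n)=9-3n(n-2)\equiv1\pmod 8
\]
to obtain $(n+1)\sigma\equiv\chi\pmod 8$. For $n=2$ no terms are omitted in \eqref{eq:sigma}, and it reads $3\sigma=\chi+48\ind(1)$.
\end{proof}

\section{An obstruction from an elliptic curve}\label{sec:elliptic}

In this section $Z$ is a formal contact manifold of complex dimension $2n+1$ with $n+1=8k$. We show that $8\mid\chi(Z)$. The facts about elliptic curves that we use can be found in \cite[IV.1, VII.3.1, VII.5.5]{Silverman}.

Let $E$ be the elliptic curve $Y^2=X^3-X$ over $\QQ$. Its $j$-invariant is an integer, so there is a Galois number field $K$ over which $E$ has good reduction at a prime above $2$. We may assume that $K$ contains $\sqrt{-1}$ and the coordinates of the eight points of order three. Let $\cO\subset K$ be the local ring at this prime.

Regard $\ell,u_1,\dots,u_n$ as indeterminates, and work over the fraction field of $K[[\ell,u_1,\dots,u_n]]$. A nonzero invariant differential on $E$ determines a formal exponential map $u\mapsto P(u)\in E(K((u)))$, with $P(u+v)=P(u)+P(v)$. Put $S=P(-\ell)$. The lines through $S$ that miss the neutral element of $E$ form an affine line, parametrized for instance by their slope. Choose any affine coordinate $\xi$ on it.

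The points $S$, $P(u_i)$ and $P(\ell-u_i)$ are collinear; let $\xi_i$ be the coordinate of the line through them. For a point $T$ of order three, let $\xi_T$ be the coordinate of the line through $S$ and $T$. The eight elements $\xi_T$ are distinct, since $S$ is not a torsion point. Define $\Psi(\xi)=\prod_T(\xi-\xi_T)$, and divide with remainder:
\[
\prod_{i=1}^n(\xi-\xi_i)=G(\xi)\,\Psi(\xi)^{k-1}+(\text{terms of degree}<8k-8).
\]
Then $G$ is monic of degree $7$. By Lagrange interpolation,
\begin{equation}\label{eq:lagrange}
\sum_TR_T=1,\qquad\text{where}\quad R_T=\frac{G(\xi_T)}{\Psi'(\xi_T)}.
\end{equation}
A change of coordinate $\xi\mapsto a\xi+b$ multiplies both $G(\xi_T)$ and $\Psi'(\xi_T)$ by $a^7$. So $R_T$ depends neither on $\xi$ nor on the Weierstrass equation used to describe $E$. A change of the differential multiplies all variables in $R_T$ by the same constant.

For the next two lemmas we use a Weierstrass equation
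\[
Y^2+a_1XY+a_3Y=X^3+a_2X^2+a_4X+a_6
\]
of $E$ with coefficients in $\cO$ and unit discriminant, together with its standard differential. In the parameter $-X/Y$, the formal group law of $E$ has coefficients in $\cO$. Its exponential $f(u)=u+\cdots$ is the value of $-X/Y$ at $P(u)$.

\begin{lemma}\label{lem:series}
The expression
\[
\gamma_T=R_T\,f(\ell)\prod_{i=1}^nf(u_i)f(\ell-u_i)
\]
is a symmetric power series, and it lies in $\mathcal A=\cO[[f(\ell),f(u_1),\dots,f(u_n)]]$.
\end{lemma}
\begin{proof}
Symmetry is clear from the definition of the $\xi_i$. The elements $z_0=f(-\ell)$, $z_i=f(u_i)$ and $z_i'=f(\ell-u_i)$ lie in $\mathcal A$, and $z_0$ is a unit multiple of $f(\ell)$. As the coordinate $\xi$ of a line we take $z_0$ times its $Y$-intercept.

We first consider $\xi_i$. In the coordinates $z=-X/Y$, $w=-1/Y$ the curve is
\[
w=z^3+a_1zw+a_2z^2w+a_3w^2+a_4zw^2+a_6w^3,
\]
and near the origin $w\in z^3\cO[[z]]$. So the line through $P(u_i)$ and $P(\ell-u_i)$ has an equation $w=\lambda z+\nu$, where $\lambda,\nu\in\mathcal A$ have no constant term. Substituting it into the equation of the curve gives a cubic in $z$ with roots $z_0,z_i,z_i'$. Hence
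\[
z_0z_iz_i'=\nu\cdot\frac{1-a_3\nu-a_6\nu^2}{1+a_2\lambda+a_4\lambda^2+a_6\lambda^3}.
\]
The $Y$-intercept of the line is $-1/\nu$, and therefore
\begin{equation}\label{eq:pole}
z_iz_i'\,\xi_i\in\mathcal A .
\end{equation}

Next we consider $\xi_T$. Reduction is injective on the $3$-torsion. Thus the coordinates $X_T,Y_T$ of $T$ lie in $\cO$, the difference $X_T-X_{T'}$ is a unit for $T'\neq\pm T$, and $Y_T-Y_{-T}$ is a unit. Since $Y_S/X_S=-1/z_0$ and $1/X_S\in z_0^2\cO[[z_0]]$, we have
\[
\xi_T=z_0\,\frac{Y_TX_S-Y_SX_T}{X_S-X_T}=\frac{X_T+z_0Y_T}{1-X_T/X_S}\in\cO[[z_0]].
\]
It follows that $\xi_T-\xi_{T'}$ is a unit for $T'\neq\pm T$, and that $\xi_T-\xi_{-T}$ is a unit multiple of $z_0$. So $f(\ell)/\Psi'(\xi_T)\in\mathcal A$.

Finally, $\Psi$ is monic with coefficients in $\cO[[z_0]]$. Hence $G(\xi_T)$ is an $\cO[[z_0]]$-linear combination of $1$ and the elementary symmetric functions of the $\xi_i$. By \eqref{eq:pole}, $G(\xi_T)\prod_iz_iz_i'\in\mathcal A$.
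\end{proof}

Let $\Td_f$ denote the multiplicative class with characteristic series $u/f(u)$. We define
\[
I_T=\int_Z\gamma_T\Td_f(Z)=\int_Z \ell\,q_1\cdots q_n\,R_T\ \in K .
\]
The last integrand is a symmetric power series, although $R_T$ itself has poles. By \eqref{eq:lagrange},
\begin{equation}\label{eq:sum}
\chi(Z)=\sum_TI_T .
\end{equation}

\begin{lemma}\label{lem:IT}
Each $I_T$ lies in $\cO$.
\end{lemma}
\begin{proof}
By Quillen's theorem \cite{Quillen}, the genus defined by $\Td_f$ maps the complex cobordism ring into $\cO$. It comes with a natural ring homomorphism $\ch_f\colon MU^{\mathrm{ev}}(N)\to H^{\mathrm{ev}}(N;K)$, which sends the Euler class of a line bundle $A$ to $f(c_1(A))$. For a map $g\colon N\to N'$ of closed almost complex manifolds, the Riemann--Roch formula \cite{Dyer} states that
\[
g_*\bigl(\ch_f(a)\Td_f(N)\bigr)=\ch_f(g_!a)\Td_f(N').
\]
Taking $N'$ to be a point, we see that $\int_N\ch_f(a)\Td_f(N)\in\cO$ for all $a$.

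Suppose that $g$ is a projective bundle with fiber $\CC P^r$, and let $\eta$ be the cobordism Euler class of the hyperplane bundle. Then $g_!(\eta^r)$ restricts to $1$ at every point, so it is invertible, and $g_!$ is onto. For the iterated projective bundle $g\colon F\to Z$ of Section \ref{subsec:classes} we can therefore choose $b$ with $g_!b=1$. Then
\[
I_T=\int_Fg^*\gamma_T\,\ch_f(b)\Td_f(F).
\]
By Lemma \ref{lem:series}, $g^*\gamma_T$ is an $\cO$-linear combination of classes in the image of $\ch_f$. The claim follows.
\end{proof}

\begin{proposition}\label{prop:eight}
If $8\mid n+1$, then $8\mid\chi(Z)$.
\end{proposition}
\begin{proof}
Only the component of $R_T$ that is homogeneous of degree zero contributes to $I_T$. It is unchanged when all variables are rescaled. So $I_T$ does not depend on the differential, and is determined by $Z$ and the isomorphism class of the pair $(E,T)$.

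We return to the equation $Y^2=X^3-X$ and the differential $dX/2Y$. The coordinates of $P(u)$ are now Laurent series over $\QQ$. As the characteristic numbers of $Z$ are rational, we have $\theta(I_T)=I_{\theta(T)}$ for all $\theta\in\operatorname{Gal}(K/\QQ)$.

The points of order three are given by $3X^4-6X^2-1=0$, that is, by $X^2=1\pm2/\sqrt3$. For either sign, the four corresponding points form one orbit of the automorphism $(X,Y)\mapsto(-X,\sqrt{-1}\,Y)$ of $E$. So $I_T$ takes the same value $I_\pm$ on all four. Galois equivariance shows that $I_\pm=a\pm b\sqrt3$ with $a,b\in\QQ$, and \eqref{eq:sum} becomes $\chi(Z)=8a$.

The ring of integers $\ZZ[\sqrt3]$ of $\QQ(\sqrt3)$ has only one prime above $2$. Hence $\cO\cap\QQ(\sqrt3)=\ZZ_{(2)}[\sqrt3]$. By Lemma \ref{lem:IT}, the denominator of $a$ is odd.
\end{proof}

Propositions \ref{prop:twelve} and \ref{prop:eight} prove Theorem \ref{thm:contact}, and with \eqref{eq:fiber} they give condition (ii) of Theorem \ref{thm:main}. Condition (i) is Poincar\'e duality, and (iii) is Proposition \ref{prop:signature}. It remains to show that the conditions are sufficient.

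\section{Stable structures}\label{sec:stable}

A \emph{stable structure} on a closed oriented $4n$-manifold $M$ consists of a bundle $Q$ and a $Q$-module $V$ of rank $n$ that is stably isomorphic to $TM$ as a real vector bundle. Write $e=\int_Me(V)$ for its Euler number, and let $\Lambda_n\subset\ZZ^2$ be the set of all pairs $(e,\sigma(M))$ arising in this way. This set is a subgroup, because we can take disjoint unions and can reverse the orientation of $M$ while keeping $V$.

\begin{lemma}\label{lem:difference}
Let $M$ be a closed $4n$-manifold, and let $V_1,V_2$ be $Q$-modules with $TM\oplus V_2\cong V_1$ as real vector bundles. Then $M$ has a stable structure $V$ with $V\oplus V_2\cong V_1$ as $Q$-modules.
\end{lemma}
\begin{proof}
The space of injective $\HH$-linear maps $\HH^r\to\HH^{n+r}$ is $(4n+2)$-connected. So $V_2$ embeds in $V_1$ as a submodule, and we take for $V$ a complement.
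\end{proof}

The next lemma is the analogue of a classical criterion for almost complex structures, compare \cite{Sutherland}.

\begin{lemma}\label{lem:unstable}
If $M$ is connected and has a stable structure with $e=\chi(M)$, then $M$ has an almost quaternionic structure inducing its orientation.
\end{lemma}
\begin{proof}
The oriented bundles $TM$ and $V$ define two lifts to $B\SO(4n)$ of the same map $M\to B\SO$. The only obstruction to a homotopy between these lifts lies in $H^{4n}(M;\pi_{4n}(\SO/\SO(4n)))\cong\ZZ$, and twice this obstruction is the difference of the Euler numbers. Hence $TM\cong V$.
\end{proof}

\begin{proposition}\label{prop:surgery}
Every $(e,\sigma)\in\Lambda_n$ consists of the Euler characteristic and the signature of a closed connected almost quaternionic $4n$-manifold. For $n\geq2$ its fundamental group can be any finitely presented group $\Gamma$.
\end{proposition}
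\begin{proof}
Let $(M,V)$ represent the pair, and choose an orientation preserving stable isomorphism between $TM$ and $V$. Since $\Sp(n)\Sp(1)$ is connected, $Q$ and $V$ are trivial near points and embedded circles. They therefore extend, together with the stable isomorphism, over the trace of a connected sum. The same holds for a surgery on a suitably framed circle, because $\pi_1\SO(4n-1)\to\pi_1\SO$ is onto. These operations preserve $e$ and $\sigma$, so we may assume that $M$ is connected and simply connected.

A stably parallelizable manifold has a stable structure with $Q$ and $V$ trivial, and then $(e,\sigma)=(0,0)$. We may thus form connected sums with such manifolds. For $n\geq2$ we first add the boundary of a regular neighborhood in $\RR^{4n+1}$ of a presentation complex of $\Gamma$, which makes the fundamental group equal to $\Gamma$.

We have $e\equiv\chi(M)\pmod2$, since $w_{4n}$ is a stable class. Adding $S^2\times S^{4n-2}$ raises $\chi(M)$ by $2$, and adding $S^3\times S^{4n-3}$ lowers it by $2$. For $n\geq2$ neither changes the fundamental group. So we can achieve $\chi(M)=e$ and apply Lemma \ref{lem:unstable}.
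\end{proof}

\section{Projectivized cotangent bundles}\label{sec:examples}

\subsection{The construction}

Let $L$ be a Hermitian line bundle and $Q=\underline\RR\oplus L$. For a Hermitian vector bundle $W$, put $\cH(W)=W\oplus\Hom(W,L)$. An element $\lambda\in L$ acts on $\cH(W)$ by the antilinear map
\[
J_\lambda(w,\varphi)=\bigl(-\varphi^*(\lambda),\ \langle\,\cdot\,,w\rangle\lambda\bigr),
\]
where $\varphi^*$ is the adjoint of $\varphi$. This map is complex linear in $\lambda$, and $J_\lambda^2=-|\lambda|^2$. Letting the summand $\underline\RR$ act by multiples of $i$, we make $\cH(W)$ a $Q$-module, whose orientation is the complex one.

Suppose that a free involution $\rho$ of the base lifts to antiunitary involutions of $L$ and $W$. Conjugation by $\rho$ sends $i$ to $-i$ and $J_\lambda$ to $J_{\rho\lambda}$, which is an automorphism of the bundle of quaternion algebras. Thus $Q$ and the $Q$-module $\cH(W)$ descend to the quotient by $\rho$.

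Now let $X$ be a closed almost complex manifold of complex dimension $m$, with a free involution $\rho$ whose differential is antilinear. Let $\PP$ be the bundle of complex lines in $T^*X$, and let $L\to\PP$ be the dual of the tautological line bundle. The Euler sequence gives
\[
T\PP\oplus\underline\CC\cong TX\oplus(T^*X\otimes L)=\cH(TX).
\]
The involution lifts to $\PP$ and, antilinearly, to all these bundles. With invariant Hermitian metrics, the isomorphism is equivariant.

Put $N_0=L$ and $N_1=L\oplus\cH(L^2)=L\oplus L^2\oplus L^{-1}$. For $\varepsilon\in\{0,1\}$, choose a section of $N_\varepsilon/\rho\to\PP/\rho$ transverse to zero. Let $M_\varepsilon$ be its zero set and $\widetilde M_\varepsilon\subset\PP$ its double cover. These manifolds have dimension $4n$, where $n=m-1-\varepsilon$. Since $\underline\CC\oplus L=\cH(\underline\CC)$, there are equivariant isomorphisms of real bundles
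\begin{equation}\label{eq:tangent}
T\widetilde M_0\oplus\cH(\underline\CC)\cong\cH(TX),\qquad
T\widetilde M_1\oplus\cH(\underline\CC\oplus L^2)\cong\cH(TX).
\end{equation}
They orient $M_\varepsilon$, and by Lemma \ref{lem:difference} they give it a stable structure. They also make $\widetilde M_\varepsilon$ a stably almost complex manifold. Its top Chern number is $2e$ and its signature is $2\sigma$, where $(e,\sigma)\in\Lambda_n$ is the pair defined by $M_\varepsilon$.

\subsection{Computation of the invariants}

We apply the construction to
\[
X=(S^2)^a\times(\CC P^2)^b\times(S^6)^c,\qquad m=a+2b+3c,\qquad r=a+c\geq1 .
\]
The spheres carry the almost complex structures given by the cross product. The involution is antipodal on each sphere and is complex conjugation on each $\CC P^2$.

\begin{proposition}\label{prop:pairs}
If $m=n+1$, then $\Lambda_n$ contains
\begin{equation}\label{eq:A}
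2^{r-1}3^b\,\bigl(n+1,\ (-1)^n\bigr).
\end{equation}
If $m=n+2$, then $\Lambda_n$ contains the pair $(e,\sigma)$ with
\begin{equation}\label{eq:B}
\begin{aligned}
e&=2^{r-2}3^b\,(3^a13^b15^c-2n-5),\\
\sigma&=(-1)^n2^{r-1}\,(2^{a+2c}17^b-2\cdot3^b).
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
The top Chern number and the signature are the genera with characteristic series $u/g(u)$, for $g(u)=u/(1+u)$ and $g(u)=\tanh u$ respectively. Let $x_1,\dots,x_m$ be the Chern roots of $X$ and $\ell=c_1(L)$. Integration over the fibers of $\PP\to X$ sends a series $\varphi(\ell)$ to the residue at $\ell=0$ of $\varphi(\ell)\,d\ell/\prod_j(\ell-x_j)$, expanded in powers of the $x_j$. By \eqref{eq:tangent}, the genus of $\widetilde M_\varepsilon$ is therefore
\begin{equation}\label{eq:residue}
\Res_{\ell=0}\ g(\ell)\bigl(g(2\ell)g(-\ell)\bigr)^\varepsilon\,\Phi(X)\,d\ell,
\end{equation}
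where
\[
\Phi(X)=\int_X\prod_{j=1}^m\frac{x_j}{g(x_j)g(\ell-x_j)}.
\]
The invariant $\Phi$ is multiplicative under products. If $x/(g(x)g(\ell-x))=\sum_k\phi_kx^k$, then
\begin{gather*}
\Phi(S^2)=2\phi_1,\qquad\Phi(\CC P^2)=3\phi_0\phi_2+3\phi_1^2,\\
\Phi(S^6)=6\phi_0^2\phi_3-6\phi_0\phi_1\phi_2+2\phi_1^3 .
\end{gather*}

For $g(u)=u/(1+u)$ put $s=(1+\ell)/\ell^2$. Then
\[
(\phi_0,\phi_1,\phi_2,\phi_3)=(\ell s,\ 1+s,\ s/\ell,\ s/\ell^2),
\]
so $\Phi(X)$ is the polynomial
\[
B(s)=(2+2s)^a\,(3+6s+6s^2)^b\,(2+6s+2s^3)^c .
\]
The residue of $g(\ell)s^j\,d\ell$ is $1$ for $j=1$ and $0$ for all other $j\in\ZZ$. Moreover $g(2\ell)g(-\ell)=-2/(s-2)$. By \eqref{eq:residue}, the top Chern numbers of $\widetilde M_0$ and $\widetilde M_1$ are
\[
B'(0)\qquad\text{and}\qquad B'(0)+\tfrac12\bigl(B(0)-B(2)\bigr).
\]
Here $B(0)=2^r3^b$, $B'(0)=mB(0)$ and $B(2)=3^a13^b15^cB(0)$.

For $g(u)=\tanh u$ put $s=\coth^2\ell$. Then
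\[
(\phi_0,\phi_1,\phi_2,\phi_3)=\bigl(\coth\ell,\ s-1,\ (s-\tfrac23)\coth\ell,\ s(s-1)\bigr),
\]
so $\Phi(X)$ is the polynomial
\[
\Theta(s)=(2s-2)^r\,(6s^2-8s+3)^b\,(s^2+1)^c .
\]
Using $\tanh\ell$ as a local coordinate, one sees that the residue of $g(\ell)s^j\,d\ell$ is $1$ for $j\geq1$ and $0$ for $j\leq0$. Moreover $g(2\ell)g(-\ell)=-2/(s+1)$. So the signatures of $\widetilde M_0$ and $\widetilde M_1$ are
\[
\Theta(1)-\Theta(0)\qquad\text{and}\qquad2\Theta(0)-\Theta(1)-\Theta(-1).
\]
Here $\Theta(1)=0$, $\Theta(0)=(-2)^r3^b$ and $\Theta(-1)=(-2)^r2^{a+2c}17^b$, and $r\equiv m\pmod 2$.

Dividing by $2$, we obtain \eqref{eq:A} from $M_0$, and \eqref{eq:B} from $M_1$ with the opposite orientation.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:surgery}, it suffices to show that $\Lambda_n$ contains every pair satisfying (i)--(iii). Besides Proposition \ref{prop:pairs} we use the quaternion-K\"ahler manifolds $\HH P^n$ and $\mathrm{Gr}_2(\CC^{n+2})$. Their Euler characteristics are $n+1$ and $(n+1)(n+2)/2$. We also use the congruence $13^b\equiv1+12b\pmod{16}$.

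\smallskip
\emph{Odd $n$.} Taking $(a,b,c)=(n+1,0,0)$ and $(2,\frac{n-1}2,0)$ in \eqref{eq:A}, we find that $2(n+1,-1)\in\Lambda_n$. As $\HH P^n$ contributes $(n+1,0)$, it follows that $(0,2)\in\Lambda_n$.

Let $\delta>0$ generate the group of first coordinates of elements of $\Lambda_n$. The two symmetric spaces show that $\delta$ divides $(n+1)/2$. For $(a,b,c)=(0,\frac{n-1}2,1)$, formula \eqref{eq:B} gives
\[
2e=3^b(15\cdot13^b-4b-7)\equiv8\pmod{16},
\]
so $8\nmid\delta$. Now put $m=n+2$ and take $(a,b,c)=(m,0,0)$ and $(m-3,0,1)$. These show that the odd part of $\delta$ divides both $3^m-2n-5$ and $5\cdot3^{m-2}-2n-5$. It therefore divides $3^{m-2}$, hence $2n+5$, and hence $3=(2n+5)-2(n+1)$. Altogether,
\[
\delta\ \text{ divides }\ \gcd\bigl(\tfrac{n+1}2,12\bigr)=\tfrac12\gcd(n+1,24).
\]
If $(\chi,\sigma)$ satisfies (i) and (ii), then $\Lambda_n$ thus contains some pair $(\chi,\sigma')$. By Proposition \ref{prop:surgery} this pair also satisfies (i). So $\sigma-\sigma'$ is even, and $(\chi,\sigma)\in\Lambda_n$.

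\smallskip
\emph{Even $n$.} The space $\HH P^n$ contributes $(n+1,\pm1)$, and the sign is positive by (iii). Let $\delta\geq0$ generate the group of all numbers $e-(n+1)\sigma$ with $(e,\sigma)\in\Lambda_n$. A pair $(\chi,\sigma)$ then lies in $\Lambda_n$ as soon as $\delta$ divides $\chi-(n+1)\sigma$. In view of (ii) and (iii), we must show that $\delta\mid48$ for $n=2$, and that $\delta\mid 8\gcd(n+1,3)$ for $n\geq4$.

For $n=2$, the choice $(a,b,c)=(4,0,0)$ in \eqref{eq:B} gives $(e,\sigma)=(288,112)$, with $e-3\sigma=-48$.

Let $n\geq4$. For $(a,b,c)=(0,\frac{n-4}2,2)$, formula \eqref{eq:B} gives $e\equiv3^b(8b+4)$ and $\sigma\equiv-4\cdot3^b$ modulo $16$. Since $n+1=2b+5$,
\[
e-(n+1)\sigma\equiv3^b(16b+24)\equiv8\pmod{16},
\]
so $16\nmid\delta$. Now put $m=n+2\geq6$ and take $(a,b,c)=(m-3c,0,c)$ for $c=0,1,2$. These show that the odd part $\delta'$ of $\delta$ divides the three numbers
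\[
\kappa_c=3^{m-2c}5^c+(2-2^{m-c+1})(n+1)-3 .
\]
As $\kappa_0-3\kappa_1+2\kappa_2=-4\cdot3^{m-4}$, the number $\delta'$ is a power of $3$. Modulo $9$ we have
\[
\kappa_1-\kappa_0\equiv2^m(n+1),\qquad\kappa_0\equiv(2-2^{m+1})(n+1)-3 .
\]
So $\gcd(\delta',9)$ divides both $n+1$ and $3$. Hence $\delta'\mid\gcd(n+1,3)$, and Theorem \ref{thm:main} is proved. \qed

\section{Cohomology spheres and projective spaces}\label{sec:cross}

We now prove Corollary \ref{cor:cross}. Let $M$ be a closed almost quaternionic $4n$-manifold with twistor space $\pi\colon Z\to M$. Being orientable, $M$ does not have the cohomology of $\RR P^{4n}$. Since $S^4=\HH P^1$, we may assume $n\geq2$.

Suppose that $M$ has the cohomology ring of $\CC P^{2n}$, and let $v$ generate $H^2(M;\ZZ_2)$. The ring determines the Steenrod squares, so Wu's theorem gives $w(M)=(1+v)^{2n+1}$. As $H^3(M;\ZZ_2)=0$, the Gysin sequence shows that $\pi^*$ is injective with $\ZZ_2$ coefficients. By \eqref{eq:chern},
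\[
c_1(D)=n\ell,\qquad c_3(D)=\binom n3\ell^3+(n-1)\ell d_1 .
\]
For even $n$ the first formula contradicts $w_2(M)=v\neq0$. For $n\equiv1\pmod4$ the second contradicts $w_6(M)=v^3\neq0$. For $n\equiv3\pmod4$, the Euler characteristic $2n+1$ violates condition (ii).

For spheres and the Cayley plane we adapt the Pontryagin class argument of \cite{GKLS}. In these cases $H^4(M)=0$. From $\pi^*Q\cong\underline\RR\oplus L$ we get $\ell^2=\pi^*p_1(Q)=0$, and therefore
\[
\pi^*p(M)=\prod_i\bigl((1-q_i)^2+\ell^2\bigr)=(1-d_1+d_2-\cdots)^2 .
\]
We use rational coefficients. For a cohomology sphere, the signature theorem gives $p(M)=1$. Then $d_n=0$, which contradicts $\chi(M)=2$. For a cohomology Cayley plane, $p_1=p_3=0$. So $d_1=d_3=0$ and $\pi^*(4p_4-p_2^2)=8d_4$. By \eqref{eq:fiber} and the signature theorem,
\[
14175\,\sigma(M)=\int_M(381p_4-19p_2^2)=305\int_Mp_4+152\,\chi(M).
\]
Hence $5$ divides $\chi(M)$, which contradicts $\chi(M)=3$. \qed

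\section{A remark: Betti numbers}

The conditions of Theorem \ref{thm:main} do not decide whether a given manifold is almost quaternionic; for instance, $S^{12}$ satisfies them. However, they account for every linear relation and congruence among the Betti numbers and the signature. This contrasts with the hyperk\"ahler and positive quaternion-K\"ahler cases \cite{Salamon96,LS}, where the Betti numbers satisfy a linear equation.

\begin{proposition}
The vectors $(b_0,\dots,b_{2n},\sigma)$ of closed almost quaternionic $4n$-manifolds generate the group of all integer vectors for which $\sigma$ and $\chi=b_{2n}+2\sum_{i<2n}(-1)^ib_i$ satisfy \textup{(i)--(iii)}.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:main} it suffices to generate the vectors with $\chi=\sigma=0$. Let $\epsilon_i$ be the basis vector corresponding to $b_i$. The vectors in question are spanned by $\epsilon_i+\epsilon_{i+1}$, for $0\leq i\leq2n-2$, and $\epsilon_{2n-1}+2\epsilon_{2n}$. The first of these comes from the parallelizable manifold $S^1\times S^{4n-1}$. The others are the changes caused by connected sum with
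\[
(S^i\times S^{4n-i})\,\#\,(S^{i+1}\times S^{4n-i-1}),\qquad1\leq i\leq2n-1 .
\]
This summand is stably parallelizable and leaves the Euler characteristic unchanged. By Lemma \ref{lem:unstable}, adding it to a connected almost quaternionic manifold gives another one.
\end{proof}

\end{document}
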